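\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}\newcommand{\N}{\mathbf N}
\newcommand{\w}{\wedge}\newcommand{\p}{\partial}
\newcommand{\Ci}{C^\infty}
\newcommand{\cR}{\mathcal R}\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\fh}{\mathfrak h}\newcommand{\fe}{\mathfrak e}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\Fl}{Fl}
\renewcommand{\qedsymbol}{\rule{1.5mm}{2.5mm}}
\newtheorem{theo}{Theorem}\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}\newtheorem{cor}{Corollary}

\begin{document}
\title{On the smooth cohomology of\\ semisimple quadratic Poisson structures}
\author{Claude}
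\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the smooth Poisson cohomology of structures 2 and 7 of the Dufour-Haraki classification, whose formal cohomology was found by Masmoudi and Poncin. More generally, we consider every quadratic structure of $\R^n$ induced by an $r$-matrix in a Cartan subalgebra of $gl(n,\R)$, with no assumption on the parameters. We compute its reduced smooth cohomology, and give necessary and sufficient conditions for the cohomology to be Hausdorff and for the Taylor map to formal cohomology to be injective or surjective.\\

{\bf Key-words:} Poisson cohomology, flat cochain, quadratic Poisson tensor, $r$-matrix, small divisors

{\bf Mathematics Subject Classification:} 53D17, 17B63, 17B56
\end{abstract}

\section{Introduction}

The cohomology of a Poisson tensor $\Lambda$, introduced by Lichnerowicz \cite{L}, is that of the operator $[\Lambda,\cdot]$ on smooth multivector fields. It contains the Casimir functions, the outer infinitesimal automorphisms and the infinitesimal deformations of $\Lambda$. Near a singular point it is usually replaced by the more accessible formal cohomology.

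For quadratic tensors, formal and polynomial cohomology have been much studied. Monnier \cite{Mo} treated diagonal structures, and Pichereau \cite{P} Jacobian structures with an isolated singularity. Masmoudi and Poncin \cite{MP} computed the formal cohomology of classes 2 and 7 of the Dufour-Haraki classification \cite{DH}. Their method was extended to twisted structures in \cite{AP} and to arbitrary dimension in \cite{AKMP}. Further polynomial results are in \cite{TWZ}.

Less is known about smooth cochains. The plane case is due to Nakanishi \cite{N}, and Lanius \cite{La} dealt with a class of normal crossing log symplectic structures. Caine and Givens \cite{CG} studied polynomial cochains for toric structures of type $(1,1)$, as an approximation to the smooth problem. Aggarwal and Poddar \cite{AgP} recently exhibited infinite families of smooth classes of degree 1 for certain torus invariant structures. For linear structures in dimension 3, the smooth computation was completed in \cite{MZ,HZ}.

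Our purpose is to pass from formal to smooth cochains in the results of \cite{MP}, and to do so in every dimension.\\

Write $\R^n=\R^p\times\C^q$, and let $Y_1,\dots,Y_n$ be a basis of the commuting linear vector fields that generate the action of $(\R^*)^p\times(\C^*)^q$. We call the tensors
\[\Lambda=\sum_{i<j}a_{ij}\,Y_i\w Y_j,\qquad a_{ij}\in\R,\]
{\it semisimple}. They are the structures induced by an $r$-matrix in a Cartan subalgebra. Diagonal structures correspond to $q=0$, and classes 2 and 7 to $p=q=1$. We denote the smooth cohomology by $H(\Lambda)$ and the formal one by $\widehat H(\Lambda)$. The {\it reduced} cohomology $\overline H(\Lambda)$ is the quotient of the smooth cocycles by the closure of the coboundaries. It equals $H(\Lambda)$ exactly when $H(\Lambda)$ is Hausdorff.

From \cite{MP} we take the use of the frame $Y_i$ and of ``potential'' cochains with poles. The separation of cochains into flat and formal parts along Poisson submanifolds is the technique of \cite{MZ,HZ} and of earlier work cited there. Here we split the complex at a {\it finite} order along all the orbits at once. This gives a direct sum of constant coefficient systems, which we solve by H\"ormander's $L^2$-method \cite{Ho}.

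To each pair $\beta$ consisting of an orbit and a transverse weight we attach an explicit space $\cH_\beta$ of cocycles. It is a space of flat solutions of a first order system, tensored with an exterior algebra. The results are as follows.
\begin{itemize}
\item For every semisimple $\Lambda$, the space $\overline H(\Lambda)$ is the space of compatible families of solutions of these systems (Theorem \ref{main}).
\item $H(\Lambda)$ is Hausdorff if and only if a Diophantine condition and an integrality condition hold (Theorem \ref{haus}). We also decide when the Taylor map $H(\Lambda)\to\widehat H(\Lambda)$ is injective and when it is surjective (Theorem \ref{taylor}).
\item If $q\le2$, then $\overline H(\Lambda)\simeq\prod_\beta\cH_\beta$ and every formal class is smooth. If $q\le1$, then also $H(\Lambda)=\overline H(\Lambda)$ (Theorem \ref{small}). The Hausdorff property can fail for $q=2$, and surjectivity for $q=3$.
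\end{itemize}

Let us spell out the case of \cite{MP}. In $\R^3$, set $Y_1=x_1\p_1+x_2\p_2$, $Y_2=x_1\p_2-x_2\p_1$, $Y_3=x_3\p_3$ and $e=2b+c$. Structure 7 is
\begin{equation}\label{L7}\Lambda_7=b\,Y_1\w Y_2+e\,Y_2\w Y_3+a\,Y_3\w Y_1,\end{equation}
and structure 2 is the case $c=0$. Put $D'=x_1^2+x_2^2$. Let $\Fl(Q)$ be the space of functions $g(Q)$, with $g\in\Ci(\R)$ flat at $0$. For $\Lambda_7\ne0$ we obtain an exact sequence
\begin{equation}\label{seq}0\to\mathcal N\to H(\Lambda_7)\to\widehat H(\Lambda_7)\to0.\end{equation}
Here $\mathcal N=0$ if $a\neq0$, whereas for $a=0$
\begin{equation}\label{ker}
\mathcal N=\Fl(x_3)\p_{12}\oplus\Fl(x_3)\p_{123}\oplus
\begin{cases}
0,& be<0,\\
\Fl(D'^{\,e/2b}x_3)\otimes\ext(Y_1,Y_3),& be>0,\\
\Fl(x_3)\otimes\ext(Y_1,Y_2,Y_3),& e=0,\\
\Fl(D')\otimes\ext(Y_1,Y_2,Y_3),& b=0,
\end{cases}
\end{equation}
where $\p_{12}=\p_1\w\p_2$ and $\p_{123}=\p_{12}\w\p_3$. Note that $Y_2$ is absent when $be>0$. For structure 2 with $a=0$, the first formal group is free over the Casimir functions, with basis $Y_1,Y_2,Y_3$ \cite{MP}. In smooth cohomology, the class of $Y_2$ is killed by every flat Casimir function.\\

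Sections \ref{s2}--\ref{s4} prepare the tools, and Sections \ref{s5}--\ref{s7} contain the general theorems. Structures 2 and 7 are treated in Section \ref{s8}. The last section gives the generic case and the two counterexamples.

\section{Differential along the orbits}\label{s2}

We use complex coefficients; the real cohomology is the part fixed by conjugation. Let $V=\R^p\times\C^q$, with points $(x_1,\dots,x_m)$, $m=p+q$. The $x_j$ and the conjugates of the complex $x_j$ form $n$ linear coordinates $z_1,\dots,z_n$. Define $\bar\mu$ by $z_{\bar\mu}=\overline{z_\mu}$, and set $Z_\mu=z_\mu\p/\p z_\mu$. Then
\[\Lambda=\sum_{\mu<\nu}\lambda_{\mu\nu}Z_\mu\w Z_\nu,\qquad\lambda_{\nu\mu}=-\lambda_{\mu\nu},\quad\lambda_{\bar\mu\bar\nu}=\overline{\lambda_{\mu\nu}}.\]
If $Z$ is a wedge product of the $Z_\mu$, the coboundary operator is
\begin{equation}\label{delta}\delta(fZ)=\sum_{\mu,\nu}\lambda_{\mu\nu}Z_\nu(f)\,Z_\mu\w Z.\end{equation}
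Let $\cR$ be the Fr\'echet space of smooth cochains. Its topology is given by the $C^r$-norms $\|\cdot\|_r$ on the balls of radius $r+1$.

\subsection{Labels}

For $J\subset\{1,\dots,m\}$, let $\tilde J$ be the set of indices $\mu$ of the coordinates $x_j,\bar x_j$, $j\in J$. Put
\[V_J=\{x_j=0,\ j\notin J\},\qquad D_J=\prod_{\mu\in\tilde J}z_\mu,\qquad O_J=V_J\cap\{D_J\ne0\}.\]
A {\it label} is a pair $\beta=(J,\alpha)$, where $\alpha\in\Z^n$ vanishes on $\tilde J$ and all $\alpha_\mu\ge-1$. We write $\beta'\prec\beta$ if $J'\subsetneq J$ and $\alpha'=\alpha$ outside $\tilde J$. The objects below depend on a label, which is often omitted from the notation.

Let $S=\{\mu:\alpha_\mu=-1\}$ and $Z_S=\bigwedge_{\mu\in S}Z_\mu$. Let $E$ be the Hermitian space with orthonormal basis $Z_\mu$, $\mu\notin S$. For $u:O_J\to\ext E$, set
\[\br u=z^\alpha\,u\w Z_S,\qquad\cP_\beta=\{\br u:u\in D_J^{-1}\Ci(V_J)\otimes\ext E\}.\]
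We call $u$ the {\it coefficient} of $\br u$, and give $\cP_\beta$ the topology of $\Ci(V_J)$. Since $z^\alpha Z_S$ is polynomial, $\br u$ is smooth whenever $u$ is smooth on $V_J$. If $\beta'\prec\beta$, then $\cP_{\beta'}\subset\cP_\beta$. By (\ref{delta}), $\delta\br u=\br{\delta_\beta u}$, where
\[\delta_\beta u=\sum_{\mu\notin S}Z_\mu\w\Big(\sum_{\nu\in\tilde J}\lambda_{\mu\nu}Z_\nu(u)+\sum_{\nu}\lambda_{\mu\nu}\alpha_\nu\,u\Big).\]

Write a cochain, possibly with poles, in the frame $Z_\mu$, and expand its components along $V_J$. We denote by $T_\beta$ the operator that retains the term in $z^\alpha$. It commutes with $\delta$. As $\p/\p z_\mu=z_\mu^{-1}Z_\mu$, it maps $\cR$ continuously into both $\cR$ and $\cP_\beta$.

\subsection{Modes}

On $O_J$ write $x_j=e^{t_j}\omega_j$ with $|\omega_j|=1$. Thus $O_J=\R^J\times K_J$, where $K_J$ is a product of circles and groups $\{\pm1\}$. We put $K=K_{\{1,\dots,m\}}$. A function $u(t)\omega^k$ is said to be of {\it mode} $k$. Here $k_j\in\Z$ if $x_j$ is complex, and $k_j\in\{0,1\}$ if it is real. The group $K_J$ acts smoothly on all the Fr\'echet spaces we use. Hence the modes of an element decrease faster than any power of $|k|$ in each seminorm, and the projection onto any set of modes is continuous.

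On mode $k$ we have
\begin{equation}\label{mode}\delta_\beta=\sum_{j\in J}H_j\w\p_{t_j}+\kappa_k\w\,,\end{equation}
where $H_j$ is the component in $E$ of $\delta\log|x_j|$, and $\kappa_k\in E$ is affine in $k$. Let $\fh$ be the span of the $H_j$, let $\fe$ be its orthogonal complement in $E$, and let $\ep_k$ be the component of $\kappa_k$ in $\fe$. Define
\[W=\Big\{w\in\C^J:\sum w_jH_j=0\Big\},\qquad A_k=\Big\{s\in\C^J:\sum s_jH_j+\kappa_k=\ep_k\Big\}.\]
So $A_k$ is an affine space with direction $W$. Let $d_k$ be the distance from $0$ to $\re A_k$.

A mode is {\it resonant} if $\ep_k=0$. A {\it solution} is a smooth function $f$ on $O_J$ with $\delta_\beta f=0$. A character $e^{s\cdot t}\omega^k$ is a solution exactly when $\ep_k=0$ and $s\in A_k$; we then call it resonant. The {\it depth} of the character, or of $s$, is $\min_j\re s_j$. The dot product is always bilinear.

Let $\pi_\beta$ be the projector that keeps the resonant modes of $u$ and then projects $\ext E=\ext\fh\otimes\ext\fe$ onto $\ext\fe$, killing the ideal generated by $\fh$. It acts on $\cP_\beta$ through the coefficient. On resonant modes, (\ref{mode}) involves only the factor $\ext\fh$, and raises its degree by one. Therefore $\pi_\beta\delta=0$ on $\cP_\beta$, and $\pi_\beta$ projects the cocycles of $\cP_\beta$ onto
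\[\cZ_\beta=\Big\{\br u\in\cP_\beta:\ u=\sum f_i\eta_i,\ \ f_i\text{ solutions},\ \eta_i\in\ext\fe\Big\}.\]
Finally, set
\[\cH_\beta=\{\br u\in\cZ_\beta:\ u\text{ is smooth on }V_J\text{ and flat on }V_J\setminus O_J\}.\]
The elements of $\cH_\beta$ are smooth cocycles on $V$.

For $J=\emptyset$, the operator $\delta_\beta$ is the exterior product by $\kappa_0$, so the complex $\cP_\beta$ is acyclic or has zero differential. We recover the known form of the formal cohomology (cf. \cite{Mo}):
\begin{equation}\label{formal}\widehat H(\Lambda)=\prod_{\beta=(\emptyset,\alpha)}\cH_\beta.\end{equation}

\subsection{Stable and rigid labels}

Let $L=\{v\in\R^J:v\cdot W=0\}$, the orthogonal complement of $\re W$. Tucker's theorem \cite{T} says that a real subspace and its orthogonal complement contain non-negative vectors with complementary supports. Hence there are a unique $U\subset J$ and vectors $v^0\in L$, $w^0\in W$ such that
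\[v^0\ge0\text{ has support }U,\qquad\re w^0\ge0\text{ has support }J\setminus U.\]
The label is {\it stable} if $U=\emptyset$. If it is unstable, the depth is bounded above on each $A_k$, since $v^0\cdot s$ is constant there.

A non-zero $w\in W$ is {\it positive} if each $w_j$ is zero or has positive real part. The label is {\it rigid} if $J\ne\emptyset$ and $W$ contains no positive vector.

\begin{lem}\label{lin}
(i) If $A_k$ has no point of depth $\ge\sigma$, there is $v\in L$ with $v\ge0$, $\sum v_j=1$ and $\re(v\cdot s)<\sigma$ on $A_k$.

(ii) Fix $N$. If $A_k$ has a point of depth $\ge N$, it has such a point $s$ with $|\re s|=O(1+d_k)$ and $|s|=O(1+|k|)$, uniformly in $k$.
\end{lem}
\begin{proof}
For (i), separate strictly the disjoint polyhedra $\re A_k$ and $[\sigma,\infty)^J$.

For (ii), let $y\in\re A_k\cap[N,\infty)^J$. The projection on $L$ of $y-(N,\dots,N)$ has norm $O(1+d_k)$, and is a non-negative combination of the projections of the basis vectors. By Carath\'eodory's theorem it is a non-negative combination of linearly independent ones, and the coefficients are then $O(1+d_k)$. This gives $y'\in\re A_k\cap[N,\infty)^J$ with $|y'|=O(1+d_k)$. As $\kappa_k$ is affine in $k$, there is $s'\in A_k$ with $d_k\le|s'|=O(1+|k|)$. Add to $s'$ the image of $y'-\re s'$ under a fixed real linear section of $W\to\re W$.
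\end{proof}

\section{Homotopy operators}\label{s3}

Fix a label, and write $\Sigma t=\sum_jt_j$. Let $F^\sigma$ be the Fr\'echet space of smooth maps $u:O_J\to\ext E$ all of whose derivatives in $t$ and $\omega$ are $O(e^{\sigma\Sigma t})$ on each set $\{t\le M\}=\{t_j\le M,\ j\in J\}$. The operators $\delta_\beta$ and $\pi_\beta$ are continuous on $F^\sigma$. We shall use two elementary facts.
\begin{itemize}
\item[(F1)] If $\sigma\ge r+1$ and $u\in F^\sigma$ is extended by zero to $V_J$, then $\br u$ is of class $C^r$, and $\|\br u\|_r$ is a continuous seminorm on $F^\sigma$. Indeed, each Cartesian derivative costs one factor $|x_j|^{-1}$. In particular, $\bigcap_\sigma F^\sigma$ is the space of smooth maps that are flat on $V_J\setminus O_J$.
\item[(F2)] Each $u\in F^\sigma$ is a limit in $F^{\sigma-1}$ of maps with compact support in $O_J$. To see this, multiply by a dilated bump function of $t$, and note that $e^{\Sigma t}\to0$ at infinity in $\{t\le M\}$.
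\end{itemize}

If $\xi\in\C^J$ and $\xi\cdot W=0$, there is a linear form on $E$ that vanishes on $\fe$ and maps $H_j$ to $\xi_j$. Let $\iota_\xi$ be the corresponding contraction. If $\ep_k\neq0$, let $\iota'_k$ be the contraction by the form that vanishes on $\ep_k^\perp$ and maps $\ep_k$ to $1$. It has norm $|\ep_k|^{-1}$. On mode $k$, formula (\ref{mode}) gives
\begin{equation}\label{hom}
\delta_\beta\iota_\xi+\iota_\xi\delta_\beta=\xi\cdot\p_t-\xi\cdot s\quad(s\in A_k),\qquad\delta_\beta\iota'_k+\iota'_k\delta_\beta=1.
\end{equation}

\subsection{Solutions}

\begin{lem}\label{sol}
(i) If $F^\sigma$ contains a non-zero solution of mode $k$, then $k$ is resonant and $A_k$ has a point of depth $\ge\sigma$.

(ii) The solutions of mode $k$ that are smooth on $V_J$ are polynomials of bounded degree in the $z_\mu$, $\mu\in\tilde U$.

(iii) If $\beta$ is rigid, the solutions of mode $k$ in $D_J^{-1}\Ci(V_J)$ form a finite-dimensional space of Laurent polynomials.
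\end{lem}
\begin{proof}
Let $f\ne0$ be a solution of mode $k$. By (\ref{hom}), $\ep_k=0$, and $f$ is an eigenfunction of each $\xi\cdot\p_t$, $\xi\cdot W=0$, with eigenvalue $\xi\cdot s$. In particular
\begin{equation}\label{flow}f(t-\tau v,\omega)=e^{-\tau v\cdot s}f(t,\omega),\qquad v\in L.\end{equation}

(i) Otherwise take $v$ from Lemma \ref{lin}(i). The left side of (\ref{flow}) is $O(e^{-\sigma\tau})$ as $\tau\to+\infty$, which forces $f=0$.

(ii) Take $v=v^0$. A Cartesian derivative of $f$ of order $l$ in the variables of $U$ satisfies (\ref{flow}) with $v\cdot s$ decreased by at least $l\min_Uv^0_j$. For $l$ larger than a bound depending only on $k$, the exponential tends to infinity while the left side stays bounded. So this derivative vanishes.

(iii) After multiplying by $D_J$, it suffices to prove the following for any subspace $W\subset\C^J$ without positive vectors: the smooth joint eigenfunctions on $V_J$ of the $\xi\cdot\p_t$, $\xi\cdot W=0$, with given mode and eigenvalues, form a finite-dimensional space of polynomials. This is clear if $J=\emptyset$. Otherwise $U\ne\emptyset$, and the argument of (ii) gives $f=\sum_\chi\chi f_\chi$. Here $\chi$ runs over a fixed finite set of monomials in the variables of $U$, and $f_\chi\in\Ci(V_{J\setminus U})$. The space $W'=W\cap\C^{J\setminus U}$ has no positive vector. Every form on $\C^{J\setminus U}$ that kills $W'$ extends to a form on $\C^J$ that kills $W$. Hence each $f_\chi$ is a joint eigenfunction for $W'$, with prescribed mode and eigenvalues, and induction on $|J|$ applies.
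\end{proof}

\begin{lem}\label{cut}
Let $w\in W$ be positive, and put $g_\tau=1/\Gamma(1-\tau\,w\cdot t)$ for $0<\tau\le1$. Then $g_\tau$ is smooth on $V$, and flat along $x_j=0$ whenever $w_j\ne0$. Multiplication by $g_\tau$ commutes with $\delta_\beta$. For $u\in F^\sigma$, we have $g_\tau u\to u$ in $F^{\sigma-1}$ as $\tau\to0$.
\end{lem}
\begin{proof}
Commutation follows from $\sum w_jH_j=0$. On $\{t\le M\}$, the point $\zeta=-\tau w\cdot t$ stays within bounded distance of a sector $|\arg\zeta|\le\theta<\pi/2$. Moreover $1+|\zeta|$ dominates a fixed multiple of $\tau\sum_{w_j\ne0}|t_j|$. In such a region, Stirling's formula and Cauchy's inequalities show that $1/\Gamma(1+\zeta)$ and its derivatives are $O(e^{-R|\zeta|})$ for every $R$. This gives flatness, and bounds each $t$-derivative of $g_\tau$ on $\{t\le M\}$ uniformly in $\tau$. Since $g_\tau\to1$ with all derivatives on compact subsets of $\R^J$, we conclude as in (F2).
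\end{proof}

\begin{cor}\label{nonzero}
$\cH_\beta\neq0$ if and only if $\beta$ is stable and has a resonant mode. In that case, if $J\ne\emptyset$, the space $\cH_\beta$ has infinite dimension.
\end{cor}
\begin{proof}
Necessity follows from Lemma \ref{sol}(i). The converse is clear for $J=\emptyset$. Otherwise take $w=w^0$ and a resonant character $\chi$. The functions $g_1e^{l\,w\cdot t}\chi$, $l\in\N$, are independent flat solutions.
\end{proof}

\subsection{Resonant modes}

\begin{prop}\label{L2}
Let $u\in F^{\sigma+1}$ be a cocycle that has only resonant modes and satisfies $\pi_\beta u=0$. Then $u=\delta_\beta\varphi$ for some $\varphi\in F^\sigma$.
\end{prop}
\begin{proof}
The factor $\ext\fe$ plays no role, so we may assume that $u$ has values in $\ext^l\fh$, with $l\ge1$. These cocycles form a Fr\'echet space on which $O_J$ acts smoothly by translations. The Dixmier-Malliavin theorem \cite{DM} states that every smooth vector of a Fr\'echet representation of a Lie group is a finite sum of vectors $h*u'$, with $h$ a test function on the group and $u'$ in the representation. It is therefore enough to find, for each such cocycle, a distributional primitive $\varphi$ with
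\begin{equation}\label{weak}\int_{t\le M}|\varphi|^2e^{-2\sigma\Sigma t}\,dt\,d\omega<\infty\quad\text{for all }M.\end{equation}
Indeed, $h*\varphi$ then lies in $F^\sigma$ by the Cauchy-Schwarz inequality.

We follow \cite{Ho}. Set $\varrho=(1+|t|^2)^{-3/2}$ and
\[\psi=(2\sigma+1)\Sigma t+\sum_j(1+t_j^2)^{1/2}+\Psi\Big(\sum_je^{t_j}\Big),\]
with $\Psi$ smooth, convex and increasing. The Hessian of $\psi$ is at least $\varrho$, and $\psi=2\sigma\Sigma t+O(1)$ on each $\{t\le M\}$. Thus $|u|^2\varrho^{-1}e^{-\psi}$ is integrable on these sets. We choose $\Psi$ growing so fast that it is integrable on $O_J$.

Let $(\eta_i)$ be an orthonormal basis of $\fh$, with dual contractions $\iota_i$. On a resonant mode, $\delta_\beta=\sum\eta_i\w P_i$, where $P_i=L_i+\text{constant}$. The $L_i$ are constant complex vector fields on $\R^J$ that do not depend on $k$. They are linearly independent, because the $H_j$ span $\fh$. For adjoints in $L^2(\R^J,e^{-\psi})$ we have $[P_i,P_{i'}^*]=L_i\bar L_{i'}\psi$, whence
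\[\delta_\beta\delta_\beta^*+\delta_\beta^*\delta_\beta=\sum_iP_i^*P_i+\sum_{i,i'}(L_i\bar L_{i'}\psi)\,\eta_i\w\iota_{i'}.\]
So there is $M_0$, independent of $k$, such that every test form $y$ of degree $l$ satisfies
\[\int\varrho|y|^2e^{-\psi}\le M_0\big(\|\delta_\beta y\|^2+\|\delta_\beta^*y\|^2\big).\]
The principal parts have constant coefficients. Cutting off and mollifying therefore extends the inequality to the common domain of the maximal operator $\delta_\beta$ and its adjoint.

Let $u_k$ be a mode of $u$, and $I_k=\int|u_k|^2\varrho^{-1}e^{-\psi}$. For $y$ in the domain of $\delta_\beta^*$, let $y_1$ be its orthogonal projection on $\ker\delta_\beta$. Then $\delta_\beta^*y_1=\delta_\beta^*y$, and
\[|(u_k,y)|^2=|(u_k,y_1)|^2\le M_0I_k\|\delta_\beta^*y\|^2.\]
The Hahn-Banach and Riesz theorems give $\varphi_k$ with $\delta_\beta\varphi_k=u_k$ and $\|\varphi_k\|^2\le M_0I_k$. By Plancherel's formula, the sum of these modes satisfies (\ref{weak}).
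\end{proof}

\begin{cor}\label{approx}
If $u\in F^{\sigma+2}$ is a cocycle, then $u-\pi_\beta u$ is a limit in $F^\sigma$ of coboundaries of maps with compact support in $O_J$.
\end{cor}
\begin{proof}
Each non-resonant mode of $u$ is a coboundary by (\ref{hom}), and the Fourier series converges. Proposition \ref{L2} applies to the resonant part of $u-\pi_\beta u$. Approximate the primitives by (F2).
\end{proof}

\subsection{Non-resonant modes}

We consider the following Diophantine condition on a label. Exponential conditions of this kind also occur in the Dolbeault cohomology of toroidal groups \cite{K}.
\begin{itemize}
\item[(D)] There is $N\in\N$ such that $|\ep_k|\ge(2+|k|)^{-N}e^{-Nd_k}$ whenever $\ep_k\ne0$ and $A_k$ has a point of depth $\ge N$.
\end{itemize}
If (D) holds for $N$, it holds for all larger integers.

\begin{prop}\label{nonres}
Assume (D), and let $\sigma\ge N+1$. Then every cocycle of $F^\sigma$ without resonant modes has a primitive in $F^\sigma$.
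\end{prop}
\begin{proof}
We construct a contracting homotopy on each non-resonant mode $k$. For $v\in L$ write $\zeta=v\cdot s$, $s\in A_k$, and $R_\tau u(t)=e^{\tau\zeta}u(t-\tau v)$. The operator $R_\tau$ commutes with $\delta_\beta$ and the contractions, and $(v\cdot\p_t-\zeta)R_\tau=-dR_\tau/d\tau$.

If $A_k$ has no point of depth $\ge N$, Lemma \ref{lin}(i) gives $v\ge0$ with $\sum v_j=1$ and $\re\zeta<N$. Each defining seminorm of $R_\tau u$ is at most $e^{-\tau}$ times that of $u$. By (\ref{hom}), the operator $\iota_v\int_0^\infty R_\tau\,d\tau$ is a contracting homotopy.

Otherwise choose $v\in L$ with $|v|\le1$ and $\re\zeta=-d_k$, and take
\[\iota_v\int_0^NR_\tau\,d\tau+\iota'_kR_N.\]
Its anticommutator with $\delta_\beta$ is $(1-R_N)+R_N=1$. The translations involved are bounded, and $|e^{\tau\zeta}|\le1$. By (D), $|\ep_k|^{-1}|e^{N\zeta}|\le(2+|k|)^N$.

Thus the homotopies, divided by $(2+|k|)^N$, are equicontinuous. As modes decrease rapidly, they can be summed over $k$.
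\end{proof}

\section{Decomposition of cochains}\label{s4}

Write a cochain in the frame $Z_\mu$ and expand it along $x_j=0$. Let $T_{j,N}$ retain the terms of total degree $<N$ in $x_j$ and, if $x_j$ is complex, $\bar x_j$. All degrees are at least $-2$. The $T_{j,N}$ are commuting continuous projectors on $\cR$, and they commute with $\delta$ and $K$. For $j\in J$ they also act on $\cP_\beta$, where they commute with $\pi_\beta$. Put
\[\Pi_{\beta,N}=\prod_{j\in J}(1-T_{j,N})\,T_\beta.\]
For $N\ge0$, the coefficient of $\Pi_{\beta,N}c$ lies in $F^N$ and depends continuously on $T_\beta c\in\cP_\beta$. This follows from Taylor's formula with integral remainder in each $x_j$, since the $Z_\nu$ commute with the $T_{j,N}$.

\begin{prop}\label{dec}
Assign an integer $N_\beta\ge0$ to each label. Then the identity of $\cR$ is a finite sum of projectors $\Pi_{\beta,N}$ with $N\ge N_\beta$.
\end{prop}
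\begin{proof}
The identity is $\Pi_{\beta,-2}$ for $\beta=(\{1,\dots,m\},0)$. For any label and $N'\ge N$, expand $\Pi_{\beta,N}$ using
\[1-T_{j,N}=(1-T_{j,N'})+(T_{j,N'}-T_{j,N}).\]
We get $\Pi_{\beta,N'}$ plus finitely many $\Pi_{\beta',N'}$ with $\beta'\prec\beta$. Choose $N'\ge N_\beta$, and treat the remaining terms by induction on $|J|$.
\end{proof}

The next result is a Borel lemma for cocycles. It involves a condition on $\Lambda$:
\begin{itemize}
\item[(B)] For each unstable label, the depth of the resonant characters is bounded above.
\end{itemize}

\begin{prop}\label{borel}
Fix $l$, and let $\gamma_\beta\in\cH_\beta$ be given for all labels with $|J|=l$. Assume either (B), or that all $\gamma_\beta$ transform by the same character of $K$. Then there is a smooth cocycle $c$ with $T_\beta c=\gamma_\beta$ for $|J|=l$ and $T_\beta c=0$ for $|J|<l$. In the second case, $c$ can be chosen to transform by that character.
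\end{prop}
\begin{proof}
Call a cochain {\it negligible} if it is flat along all $V_J$ with $|J|\le l$. This holds if it is flat along $x_j=0$ for more than $l$ indices $j$. We claim that, for each $r$, all but finitely many $\gamma_\beta$ are $\|\cdot\|_r$-limits of negligible cocycles.

Apply Proposition \ref{dec} with $N_{\beta'}\ge r+3$. If $\beta'$ is unstable, take also $N_{\beta'}$ larger than the depth of all its resonant characters. In the second case only one mode of $\beta'$ occurs, and we require this only for that mode, which is always possible.

By flatness, $T_{\beta'}\gamma_\beta=0$ unless $\beta'=\beta$ or $J'\supsetneq J$. Hence all but finitely many $\gamma_\beta$ are sums of cocycles $\br u=\Pi_{\beta',N}\gamma_\beta$ with $|J'|>l$ and $u\in F^N$. If $\beta'$ is stable, Lemma \ref{cut} with $w=w^0$ approximates $\br u$ by negligible cocycles. If it is unstable, then $\pi_{\beta'}u=0$ by Lemma \ref{sol}(i), and Corollary \ref{approx} does the same. In view of (F1), the claim follows.

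Enumerate the $\gamma_\beta$ as $\gamma_i$. By the claim there are $r_i\to\infty$ and negligible cocycles $c_i$ such that $\|\gamma_i-c_i\|_{r_i}\le2^{-i}$ for large $i$. Take $c=\sum(\gamma_i-c_i)$, and in the second case project it onto the given character of $K$.
\end{proof}

\section{Reduced cohomology spaces}\label{s5}

For a smooth cocycle $c$, set $\rho_\beta(c)=\pi_\beta T_\beta c\in\cZ_\beta$. The maps $\rho_\beta$ are continuous and kill coboundaries, so they are defined on $\overline H(\Lambda)$. Let
\[\cC=\Big\{(\gamma_\beta)\in\prod_\beta\cZ_\beta:\ T_{\beta'}\gamma_\beta=\pi_\beta\gamma_{\beta'}\text{ whenever }\beta'\prec\beta\Big\}.\]
The condition says that the expansion of each solution at the boundary of its orbit is prescribed by the solutions on the smaller orbits. Let $\overline H_l$ be the space of reduced classes killed by all $\rho_\beta$ with $|J|<l$.

\begin{theo}\label{main}
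Let $\Lambda$ be any semisimple quadratic structure.

(i) The map $\rho=(\rho_\beta)$ is an isomorphism of graded Fr\'echet spaces from $\overline H(\Lambda)$ onto $\cC$. In particular $\overline H_{m+1}=0$.

(ii) It induces injections $\overline H_l/\overline H_{l+1}\to\prod_{|J|=l}\cH_\beta$, which are bijective on each isotypic component of $K$.

(iii) If (B) holds, these injections are bijective, so that $\overline H(\Lambda)\simeq\prod_\beta\cH_\beta$ as graded vector spaces.
\end{theo}
\begin{proof}
{\bf 1. The image lies in $\cC$.} Let $c$ be a cocycle, $\beta'\prec\beta$ and $c'=T_{\beta'}c$. On $\cP_\beta$ the operators $T_{\beta'}$ and $\pi_\beta$ commute, so $T_{\beta'}\rho_\beta(c)=\pi_\beta c'$. We must show that $\pi_\beta$ kills $c'-\pi_{\beta'}c'$. By (\ref{hom}), the modes of $c'$ that are non-resonant for $\beta'$ are coboundaries in $\cP_{\beta'}\subset\cP_\beta$. So $\pi_\beta$ kills them. The rest of $c'-\pi_{\beta'}c'$ is a sum of terms $\delta\log|x_j|\w c_j$ with $j\in J'\subset J$ and $c_j\in\cP_{\beta'}$. These too are killed by $\pi_\beta$.

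{\bf 2. The map $\rho$ is a closed embedding.} Fix $r$ and apply Proposition \ref{dec} with $N_\beta=r+3$. If $c$ is a cocycle, Corollary \ref{approx} shows that each $\Pi_{\beta,N}c$ differs from $\pi_\beta\Pi_{\beta,N}c=\Pi_{\beta,N}\rho_\beta(c)$ by a $\|\cdot\|_r$-limit of smooth coboundaries. Hence
\[\inf_{c'\in\cR}\|c-\delta c'\|_r\le\sum_{(\beta,N)}\|\Pi_{\beta,N}\rho_\beta(c)\|_r.\]
The sum is finite, and by (F1) it is a continuous seminorm of $\rho(c)$. The left sides define the topology of the Fr\'echet space $\overline H(\Lambda)$. So $\rho$ is a topological embedding, and its image is closed.

{\bf 3. Graded pieces.} Let $(\gamma_\beta)\in\cC$ vanish for $|J|<l$. If $|J|=l$, then $T_{\beta'}\gamma_\beta=0$ for all $\beta'\prec\beta$. Thus the coefficient of $\gamma_\beta$ is flat along each $x_j=0$, $j\in J$, and $\gamma_\beta\in\cH_\beta$. Together with Proposition \ref{borel}, this proves (ii) and (iii).

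{\bf 4. Surjectivity.} If a family in $\cC$ transforms by a character of $K$, Step 3 and Proposition \ref{borel} let us remove its components with $|J|=0,1,\dots,m$ in turn, by subtracting elements of the image. So the family lies in the image. Every element of $\cC$ is the sum of its Fourier series under $K$, and the image is closed.
\end{proof}

\section{Closedness of the coboundaries}\label{s6}

Besides (D), we need an integrality condition on a label.
\begin{itemize}
\item[(I)] There is $N\in\N$ such that every resonant character of depth $\ge N$ is polynomial in the $z_\mu$, $\mu\in\tilde U$.
\end{itemize}
This is void for stable labels. Hence (B) implies (I) for all labels.

\begin{theo}\label{haus}
$H(\Lambda)$ is Hausdorff if and only if every label with $J\neq\emptyset$ satisfies (D) and (I).
\end{theo}
\begin{proof}
By the open mapping theorem, $\delta\cR$ is closed if and only if, for every continuous seminorm on $\cR$, the distance from $c$ to the cocycles is bounded by a continuous seminorm of $\delta c$.

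{\bf 1. Necessity.} Fix a label. The component in $\ext^0E$ of the coefficient of $T_\beta c$ is a smooth function on $V_J$. It is a solution if $c$ is a cocycle. We take as seminorm its maximum on $\{|x_j|\le1\}$. There are then $r$ and $M$ such that, for every function $u$ with compact support in $O_J$,
\[\inf_f\sup_{|x_j|\le1}|u-f|\le M\|\br{\delta_\beta u}\|_r,\]
where $f$ runs over the solutions that are smooth on $V_J$. By (F1) and (F2) this extends to scalar $u\in F^{r+2}$. Take $\chi=e^{s\cdot t}\omega^k$, with $s\in A_k$ of depth $\ge r+2$. Since $\delta_\beta\chi=\chi\ep_k$, we get
\begin{equation}\label{test}\inf_f\sup_{|x_j|\le1}|\chi-f|\le M'|\ep_k|(2+|s|+|k|)^re^{M'|\re s|},\end{equation}
with $M'$ independent of $s$ and $k$. By averaging over $K_J$ we may restrict $f$ to mode $k$.

If $\ep_k\ne0$, then $f=0$ and the left side equals $1$. Choosing $s$ by Lemma \ref{lin}(ii) gives (D). If $\ep_k=0$, then (\ref{test}) makes $\chi$ a uniform limit of smooth solutions of mode $k$. By Lemma \ref{sol}(ii) these are polynomials of bounded degree in the variables of $U$. So is $\chi$, which gives (I).

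{\bf 2. Approximation of solutions.} Assume now (D) and (I); both are trivial for $J=\emptyset$. Fix $r$. For a given label, let $N$ serve in both conditions, and put $\sigma=\max(r,N)+1$. We claim that each solution $f\in F^{\sigma+2}$ is a limit in $F^\sigma$ of solutions that are smooth on $V_J$.

We may assume that $f\ne0$ has a single mode $k$. By Lemma \ref{sol}(i), the points of depth $>N$ form a non-empty open subset of $A_k$. On this subset, (I) gives $s_j\in\N$ for $j\in U$. So these $s_j$ are constant on $A_k$, and all vectors of $W$ vanish on $U$. By (\ref{hom}), $\p_{t_j}f=s_jf$ for $j\in U$. Using (I) again, $f$ is a monomial in the variables of $U$ times a function of the other variables. If $U=J$ we are done. Otherwise $w^0$ is positive with support $J\setminus U$, and the solutions $g_\tau f$ of Lemma \ref{cut} are smooth and converge to $f$.

{\bf 3. Sufficiency.} By Propositions \ref{L2} and \ref{nonres}, every cocycle $y\in F^{\sigma+3}$ with $\pi_\beta y=0$ has a primitive $\varphi\in F^{\sigma+2}$. Apply the open mapping theorem to the projection $(\varphi,y)\mapsto y$, defined on the Fr\'echet space of such pairs. We obtain a continuous seminorm $\|\cdot\|'$ on $F^{\sigma+3}$ with $\inf_\varphi\|\br\varphi\|_r\le\|y\|'$.

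Use Proposition \ref{dec} with $N_\beta=\sigma+3$, and let $\br u$ be one of the resulting components of a cochain $c$. Take $y=\delta_\beta u$, and let $\varphi$ be a primitive as above. Then $u-\varphi$ is a cocycle in $F^{\sigma+2}$. By Corollary \ref{approx} and Step 2, $\br{u-\varphi}$ is a $\|\cdot\|_r$-limit of smooth cocycles. So the $\|\cdot\|_r$-distance from $\br u$ to the cocycles is at most $\|\delta_\beta u\|'$, which is a continuous seminorm of $\delta c$. Sum over the finitely many components.
\end{proof}

\section{Comparison with formal cohomology}\label{s7}

Under (\ref{formal}), the Taylor map is $c\mapsto(\rho_\beta(c))_{J=\emptyset}$.

\begin{theo}\label{taylor}
(i) The Taylor map $H(\Lambda)\to\widehat H(\Lambda)$ is injective if and only if $H(\Lambda)$ is Hausdorff and no stable label with $J\ne\emptyset$ has a resonant mode.

(ii) It is surjective if and only if, for each rigid label $\beta$, we have $\pi_\beta\cH_{\beta'}=0$ for all but finitely many $\beta'=(\emptyset,\alpha')\prec\beta$.
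\end{theo}
\begin{proof}
(i) The kernel contains the closure of $0$. For $J\ne\emptyset$ it also contains a copy of $\cH_\beta$, on which $\rho_\beta$ is the identity. If all of these vanish, the kernel is zero by Theorem \ref{main}. Now apply Corollary \ref{nonzero}.

(ii) Assume the finiteness condition, and take a formal class $(\gamma_{\beta'})$, $\beta'=(\emptyset,\alpha')$. Fix $r$ and use Proposition \ref{dec} with $N_\beta\ge r+3$. For rigid $\beta$, take $N_\beta$ larger than the depth of $z^{\alpha'-\alpha}$ for each exceptional $\beta'$. Each projector fixes or kills $\gamma_{\beta'}$. So all but finitely many non-zero $\gamma_{\beta'}$ are fixed by some $\Pi_{\beta,N}$ with $J\neq\emptyset$, and $z^{\alpha'-\alpha}$ then has depth $\ge N$. If $\beta$ is rigid, then $\pi_\beta\gamma_{\beta'}=0$ and Corollary \ref{approx} applies. If not, Lemma \ref{cut} applies. In both cases $\gamma_{\beta'}$ is a $\|\cdot\|_r$-limit of smooth cocycles that are flat at the origin. We sum as in Proposition \ref{borel}.

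Conversely, suppose that a rigid $\beta$ has infinitely many exceptional labels $\beta'_i$. Choose $\gamma_i\in\cH_{\beta'_i}$ with $\pi_\beta\gamma_i=\br{\chi_i\eta_i}$, where $\chi_i=z^{\alpha'_i-\alpha}$ and $\eta_i\in\ext\fe$ has norm $1$. The $\chi_i$ are independent solutions. By Lemma \ref{sol}(iii) we may assume that their modes are distinct. Suppose that the formal class $\sum\gamma_i$ comes from a smooth cocycle $c$. Since $\rho(c)\in\cC$, the coefficient of $\rho_\beta(c)$ has expansion $\sum\chi_i\eta_i$ at the origin. Its modes are Laurent polynomials by Lemma \ref{sol}(iii), so its non-zero modes are the $\chi_i\eta_i$. These have norm $1$ on $\{t=0\}$, which contradicts the decay of Fourier coefficients.
\end{proof}

With few complex coordinates, the conditions hold for all values of the parameters.

\begin{theo}\label{small}
(i) If $q\le2$, in particular if $n\le5$, then (B) holds. Hence $\overline H(\Lambda)\simeq\prod_\beta\cH_\beta$, and the Taylor map is surjective.

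(ii) If $q\le1$, then moreover $H(\Lambda)$ is Hausdorff, so that $H(\Lambda)\simeq\prod_\beta\cH_\beta$.
\end{theo}
\begin{proof}
(i) Let $\beta$ be unstable. If no $x_j$, $j\in J$, is complex, there are finitely many modes and the depth is bounded. So we may assume that at most one complex $x_j$ has $j\notin J$.

The exponent of a character $\chi$ is the vector $\gamma\in\C^n$, supported in $\tilde J$, with $Z_\nu\chi=\gamma_\nu\chi$. The character is resonant if and only if $\lambda(\alpha+\gamma)$ is supported in $S$. Let $\chi,\chi'$ be resonant, with parameters $s,s'$, and let $\gamma$ be the exponent of $\chi$. Let $y$ and $y^*$ be the exponents of $\chi/\chi'$ and of its conjugate. The vector $h=\lambda y$ is supported in $S$, and $(\lambda y^*)_{\bar\mu}=\overline{h_\mu}$.

Both $y$ and $y^*$ have zero dot product with $\lambda(\alpha+\gamma)$, since the supports are disjoint. By skew-symmetry, $\sum_Sh_\mu\alpha_\mu=0$ and $\sum_S\overline{h_\mu}\alpha_{\bar\mu}=0$. Thus
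\[\sum_{\mu\in S}h_\mu(\alpha_{\bar\mu}+1)=0.\]
The terms with $\bar\mu\in S$ vanish. At most one $\mu\in S$ has $\bar\mu\notin S$, and for it we get $h_\mu=0$. So $\lambda y^*$ is also supported in $S$. Now $y+y^*$ is the exponent of $|\chi/\chi'|^2=e^{2\re(s-s')\cdot t}$, and therefore $\re(s-s')\in W$. It follows that $v^0\cdot\re s$ is the same for all resonant characters, which bounds their depth. The other assertions follow from Theorem \ref{main}(iii).

(ii) Condition (I) follows from (B). The vector $\ep_k$ is an affine function of at most one integer, so its non-zero values are bounded away from $0$. Hence (D) holds, and Theorem \ref{haus} applies.
\end{proof}

\section{Structures 2 and 7}\label{s8}

\begin{theo}
For all parameters with $\Lambda_7\ne0$, the space $H(\Lambda_7)$ is Hausdorff and the sequence (\ref{seq}) is exact. Here $\mathcal N=0$ if $a\ne0$, and $\mathcal N$ is given by (\ref{ker}) if $a=0$.
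\end{theo}
\begin{proof}
We use the Cartesian coordinates of the introduction, the complex coordinate being $\zeta=x_1+ix_2$. By Theorem \ref{small}, it remains to list the $\cH_\beta$ with $J\ne\emptyset$. By Corollary \ref{nonzero}, only stable labels matter. We have $\delta f=\sum X_i(f)Y_i$, with
\[X_1=bY_2-aY_3,\qquad X_2=eY_3-bY_1,\qquad X_3=aY_1-eY_2.\]
Hence $\delta\log|\zeta|=aY_3-bY_2$ and $\delta\log|x_3|=eY_2-aY_1$. When $|J|=1$, stability means that the corresponding vector vanishes modulo the $Z_\mu$, $\mu\in S$.

{\bf 1. The axis $\zeta=0$}, with $z^\alpha=\zeta^l\bar\zeta^{l'}$. If $l=l'=-1$, the label is stable and the only equation is $-2af=0$. For $a=0$ we get $\Fl(x_3)\p_{12}\oplus\Fl(x_3)\p_{123}$.

For other $(l,l')$, stability requires $a=e=0$, because $eY_2-aY_1$ is real. Then $\kappa_k$ is the component in $E$ of $2ib(l\,\bar\zeta\p_{\bar\zeta}-l'\zeta\p_\zeta)$. It vanishes only for $l=l'=0$, which gives $\Fl(x_3)\otimes\ext(Y_1,Y_2,Y_3)$.

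{\bf 2. The plane $x_3=0$}, with $z^\alpha=x_3^l$. If $l=-1$, stability means $b=0$. The equations are then $af=ef=0$, so $f=0$. If $l\ge0$, stability means $a=b=0$, and the equations are $lf=Y_2f=0$. This gives $\Fl(D')\otimes\ext(Y_1,Y_2,Y_3)$.

{\bf 3. The open orbit.} A relation $w_1(aY_3-bY_2)+w_2(eY_2-aY_1)=0$ with $\re w_1,\re w_2>0$ exists if and only if $a=0$ and $be>0$. In that case $\fh=\C Y_2$, and $\fe$ is spanned by $Y_1,Y_3$. The equations $Y_2f=(eY_3-bY_1)f=0$ say that $f=g(D'^{\,e/2b}x_3)$, with $g$ smooth on $\R^*$. If $f$ is flat on the boundary, restriction to $\zeta=1$ shows that $g$ is flat at $0$. Conversely, if $g$ is flat, then $f$ lies in every $F^\sigma$.
\end{proof}

Together with the formal tables of \cite{MP}, or with (\ref{formal}), this determines all the smooth cohomology groups. For instance, if $a\ne0$ and $(b,c)\ne(0,0)$, their dimensions are $1,3,3,2$.

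\section{Further results}

\begin{cor}
For each $(p,q)$, the following holds on a non-empty Zariski open set of semisimple structures. The cohomology is Hausdorff and the Taylor map is surjective. It is bijective unless $q=0$, $n$ is odd and $\ker\lambda$ is spanned by a vector $\xi$ with positive entries. In that case its kernel is represented isomorphically by the cocycles $f_0+f_1\sum\xi_\mu Z_\mu$, where, on each open orthant, $f_0$ and $f_1$ are arbitrary elements of $\Fl(\prod|x_\mu|^{\xi_\mu})$.
\end{cor}
\begin{proof}
Require all principal Pfaffians of even size to be non-zero. For $|I|$ odd, the kernel of $(\lambda_{\mu\nu})_{\mu,\nu\in I}$ is then spanned by the vector $\xi^I$ of Pfaffian cofactors. Require also $\sum_{\mu\in I,\nu\notin I}\xi^I_\mu\lambda_{\mu\nu}\ne0$ for each proper subset $I$ of odd size. If $n$ is odd and $q\ge1$, require that the generator $\xi$ of $\ker\lambda$ has $\xi_\nu\ne\xi_{\bar\nu}$ for some $\nu$. Each requirement is the non-vanishing of a non-zero polynomial.

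Let $J\neq\emptyset$, and let $\chi$ be a character with exponent $\gamma$. Then $\delta_\beta\chi/\chi$ has components $(\lambda(\alpha+\gamma))_\mu$, $\mu\notin S$. We check that it is bounded away from $0$ when the depth is large, except for the open orbit when $n$ is odd and $q=0$.

If $|\tilde J|$ is even, or if some index lies outside $\tilde J\cup S$, the linear part in $\gamma$ is injective, which suffices. Otherwise, if $\tilde J$ is proper, the dot product with $\xi^{\tilde J}$ is a non-zero constant. There remains the open orbit with $n$ odd and $q\ge1$. Normalize $\xi$ by $\xi_{\bar\nu}=\overline{\xi_\nu}$. If $\lambda\gamma$ is small, then $\gamma$ is close to some $\zeta\xi$, $\zeta\in\C$. For some $\nu$, the number $\xi_\nu-\xi_{\bar\nu}$ is imaginary and non-zero, whereas $\gamma_\nu-\gamma_{\bar\nu}$ is real. So $\re\zeta$ is small, and so is the depth.

These labels therefore satisfy (D) and have no resonant character of large depth. By Lemma \ref{sol}(i), $\cH_\beta=0$ for them. The excepted label has finitely many modes, with $\kappa_k=0$, $W=\C\xi$ and $\fe=\C\sum\xi_\mu Z_\mu$. Apply Theorems \ref{main} and \ref{haus}.
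\end{proof}

The next two examples show that the Hausdorff and surjectivity statements of Theorem \ref{small} do not extend to the next value of $q$.\\

\noindent{\bf Example 1 ($q=2$).} On $\C^2$, write $x_j=e^{t_j+i\theta_j}$ and take
\[\Lambda=(\p_{t_1}-\p_{t_2})\w(\p_{\theta_1}+\vartheta\,\p_{\theta_2}).\]
On the open orbit, $A_k=W=\C(1,1)$, $d_k=0$ and $\ep_k=i(k_1+\vartheta k_2)(\p_{t_1}-\p_{t_2})$. If $\vartheta$ is a Liouville number, (D) fails and $H(\Lambda)$ is not Hausdorff.\\

\noindent{\bf Example 2 ($q=3$).} On $\C^3$, set $z_j=x_j$, $z_{j+3}=\bar x_j$ and
\[\Lambda=(Z_1-Z_2)\w Z_3+(Z_4-Z_5)\w Z_6.\]
For $J=\{3\}$ and $z^\alpha=(x_1x_2)^{-1}$ we find $\delta_\beta f=Z_6(f)(Z_4-Z_5)$. The label is rigid, and its solutions are the holomorphic functions of $x_3$. Every series $f\in\C[[x_3]]$ gives a formal cocycle $f\,\p_{x_1}\w\p_{x_2}$. If its class comes from a smooth cocycle $c$, the scalar part of the coefficient of $T_\beta c$ is an entire function with Taylor series $f$. So this formal class is smooth if and only if $f$ is entire.\\

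\noindent{\bf Remark.} When (D) or (I) fails, we determine $\overline H(\Lambda)$ and show that the closure of zero in $H(\Lambda)$ is non-trivial, but we do not describe that closure further. The admissible tensors of \cite{MP,AKMP} whose fields $Y_i$ have nilpotent parts lie outside the family treated here.

\end{document}
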